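\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Stability of Brenier potentials in $L^p$]{Stability of Brenier potentials in $L^p$\\ and its link to martingale inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $\kappa$-uniformly log-concave source and any $2\le p<\infty$, we prove that the Brenier potential depends on the target in a Lipschitz way, from the $p$-Wasserstein distance to $L^p$ modulo constants, with constant $(p-1)/\sqrt\kappa$. The case $p=2$ is the Brenier stability inequality of Letrouit and Manole. For the positive part of the difference of two potentials, we determine the best dimension-free constant, which turns out to be Davis' constant for stopped Brownian motion. For the Gaussian measure in dimension at least three, neither the range of $p$ nor the linear growth in $p$ can be improved. We also prove a weighted inequality for all log-concave sources, and deduce the optimal H\"older exponent $p/(2p+2)$ for Brenier maps.
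\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e inequality only bounds a variance, but it is well known to control much more. Applying it to powers of a function $u$ gives
\begin{equation}\label{e:poincarep}
\inf_{c\in\R}\|u-c\|_{L^p(\rho)}\le C_p\|\nabla u\|_{L^p(\rho)},\qquad 2\le p<\infty,
\end{equation}
with $C_p=O(p)$, and therefore exponential concentration of Lipschitz functions. This paper asks whether a recent strengthening of the Poincar\'e inequality, which comes from optimal transport, also controls higher moments.

Let $\dd\rho=e^{-V}\dd x$ be a log-concave probability measure on $\R^d$, so that $V:\R^d\to\R\cup\{+\infty\}$ is convex. We call $\rho$ $\kappa$-uniformly log-concave, where $\kappa>0$, when $V-\frac\kappa2|\cdot|^2$ is still convex. By Brenier's theorem \cite{Bre}, each $\mu\in\cP_2(\R^d)$ can be written as $(\nabla\phi_\mu)_\#\rho$ with $\phi_\mu$ convex. The \emph{Brenier potential} $\phi_\mu$ is unique once we require $\int\phi_\mu\dd\rho=0$, as we always do. For $1\le p\le\infty$, let $S_p(\rho)\in[0,\infty]$ be the least constant in the \emph{$L^p$ Brenier stability inequality}
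\begin{equation}\label{e:Sp}
\forall\mu,\nu\in\cP_2(\R^d),\qquad \inf_{c\in\R}\|\phi_\mu-\phi_\nu-c\|_{L^p(\rho)}\le S_p(\rho)\,W_p(\mu,\nu).
\end{equation}
Because $W_p(\mu,\nu)\le\|\nabla\phi_\mu-\nabla\phi_\nu\|_{L^p(\rho)}$, inequality \eqref{e:Sp} implies \eqref{e:poincarep} for all $u\in C_c^\infty(\R^d)$, with $C_p=S_p(\rho)$.

Letrouit and Manole \cite{LM} introduced the constant $C_W(\rho)=S_2(\rho)^2$. Their main theorem states that $S_2(\rho)\le\kappa^{-1/2}$ for every $\kappa$-uniformly log-concave $\rho$. The usual passage to higher moments is not available here: the distance between two targets gives no evident control on targets associated with a power of $\phi_\mu-\phi_\nu$.

\subsection{Main Results}
Our first result extends the theorem of Letrouit and Manole to all higher moments, and gives back their sharp constant when $p=2$.

\begin{theorem}\label{t:main}
Let $\rho$ be $\kappa$-uniformly log-concave on $\R^d$, and let $2\le p<\infty$. Then, for all $\mu,\nu\in\cP_2(\R^d)$,
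\begin{equation}\label{e:main}
\inf_{c\in\R}\|\phi_\mu-\phi_\nu-c\|_{L^p(\rho)}\le\frac{p-1}{\sqrt\kappa}\,W_p(\mu,\nu).
\end{equation}
Equivalently, $S_p(\rho)\le(p-1)/\sqrt\kappa$.
\end{theorem}

For one-sided deviations we can find the best constant exactly. Given $2<p<\infty$, let $q=p/(p-1)$, and let $1/D_p$ be the unique positive zero of
\begin{equation}\label{e:h}
h(s)=\int_0^\infty\big(e^{-ts-t^2/2}-1+ts\big)\frac{\dd t}{t^{1+q}}.
\end{equation}
Up to a nonvanishing factor, $h$ is the parabolic cylinder function of index $q$. Thus $D_p$ is the optimal constant found by Davis \cite{Dav} in the inequality $\|\sqrt\tau\|_q\le D_p\|B_\tau-B_0\|_q$ for bounded stopping times of a Brownian motion. We write $\gamma_d$ for the standard Gaussian measure on $\R^d$.

\begin{theorem}\label{t:davis}
Let $\rho$ be $\kappa$-uniformly log-concave on $\R^d$, and let $2<p<\infty$. Then, for all $\mu,\nu\in\cP_2(\R^d)$,
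\begin{equation}\label{e:davis}
\|(\phi_\mu-\phi_\nu)_+\|_{L^p(\rho)}\le\frac{D_p}{\sqrt\kappa}\,W_p(\mu,\nu),
\end{equation}
and hence $S_p(\rho)\le2^{1/p}D_p/\sqrt\kappa$. No constant smaller than $D_p$ makes \eqref{e:davis} true for all the measures $\gamma_d$. Moreover, $\sup_dS_p(\gamma_d)\ge D_p$, and $D_p\sim\sqrt{2/\pi}\,p$ as $p\to\infty$.
\end{theorem}

In particular, the best dimension-free constant that can replace $p-1$ in \eqref{e:main} lies between $D_p$ and $\min\{p-1,2^{1/p}D_p\}$, and is asymptotic to $\sqrt{2/\pi}\,p$. We do not know its exact value for $p>2$.

The Gaussian measure satisfies \eqref{e:poincarep} for all $1\le p<\infty$, with $C_p=O(\sqrt p)$ \cite{Pis}. One might expect the same of \eqref{e:Sp}, at least in a fixed dimension. Both the range and the growth are in fact different.

\begin{theorem}\label{t:negative}
Let $d\ge3$. Then $S_p(\gamma_d)=\infty$ for $1\le p<2$ and for $p=\infty$, while
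\[
\tfrac38(p-1)\le S_p(\gamma_d)\le p-1\qquad\text{for }2\le p<\infty.
\]
\end{theorem}

Our last theorem does not assume uniform log-concavity.

\begin{theorem}\label{t:logconcave}
Let $\dd\rho=e^{-V}\dd x$ be log-concave on $\R^d$, and let $2\le p<\infty$.
\begin{enumerate}
\item[(i)] If $\rho$ is supported in a ball of radius $R$, then $S_p(\rho)\le2R(p-1)$.
\item[(ii)] In general, let $\Lambda=V-\inf V+5p\sqrt d$ and $\ell=\sup_x|x|/\Lambda(x)<\infty$. Then, for all $\mu,\nu\in\cP_2(\R^d)$,
\[
\inf_{c\in\R}\Big\|\frac{\phi_\mu-\phi_\nu-c}{\Lambda}\Big\|_{L^p(\rho)}\le4\ell(p-1)\,W_p(\mu,\nu).
\]
\end{enumerate}
\end{theorem}

All moments of $\Lambda$ are finite. Hence (ii) and H\"older's inequality give $\|\phi_\mu-\phi_\nu\|_{L^r(\rho)}\le C(\rho,p,r)W_p(\mu,\nu)$ for $1\le r<p$. In particular, \emph{every} log-concave measure satisfies
\[
\Var_\rho(\phi_\mu-\phi_\nu)\le C(\rho,\eps)\,W_{2+\eps}^2(\mu,\nu)\qquad\text{for all }\eps>0.
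\]
By \cite[Corollary 1.3]{LM}, this can fail for $\eps=0$.

\subsection{Consequences for Uniform Bounds and for Brenier Maps}
Optimizing over $p$ gives estimates in terms of $W_\infty$.

\begin{corollary}\label{c:infty}
Let $\mu,\nu\in\cP_2(\R^d)$ satisfy $W:=W_\infty(\mu,\nu)\in(0,\infty)$.
\begin{enumerate}
\item[(i)] If $\rho$ is $\kappa$-uniformly log-concave, then $\rho(\phi_\mu-\phi_\nu\ge r)\le\exp\big(2-\frac{\sqrt\kappa\,r}{eW}\big)$ for all $r>0$.
\item[(ii)] Let $\rho$ be log-concave, supported on a convex body $K$, with density bounded away from zero on $K$. If $\mu,\nu$ are supported in $B(0,R)$, then
\[
\|\phi_\mu-\phi_\nu\|_{L^\infty(K)}\le C(\rho,R)\,W\log(2+1/W).
\]
\end{enumerate}
\end{corollary}

For instance, in case (ii), rounding an arbitrary bounded target to a grid of mesh $\delta$ changes the potential by $O(\delta\log(1/\delta))$ in the uniform norm.

\begin{corollary}\label{c:maps}
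Let $\rho$ be log-concave, and let $2\le p<\infty$. For all $\mu,\nu$ supported in $B(0,R)$,
\[
\|\nabla\phi_\mu-\nabla\phi_\nu\|_{L^2(\rho)}\le C(\rho,p,R)\,W_p(\mu,\nu)^{\frac p{2p+2}}.
\]
The exponent cannot be increased when $\rho=\gamma_d$ and $d\ge2$.
\end{corollary}

\subsection{Connections to Earlier Work}
Two bodies of work are relevant. The first concerns stability for targets without any regularity. H\"older estimates for potentials in terms of $W_1$ were proved in \cite{Ber,DM,LMe}, and M\'erigot \cite{Mer} obtained the optimal bound $W_1^{1/4}$ for maps. Lipschitz stability of potentials in $W_2$ was conjectured by Letrouit for uniform sources on convex bodies. It was obtained for these sources in the OpenAI preprint \cite{OAI}, together with the exponent $1/3$ for maps. Letrouit and Manole \cite{LM} proved the case $p=2$ of Theorems \ref{t:main} and \ref{t:logconcave}(i). Ruan \cite{Rua} gave a semi-discrete proof of the former for finite $V$. Wang and Wang \cite{WW} proved the case $p=2$ of Theorem \ref{t:logconcave}(ii), with other constants, and of Corollary \ref{c:maps}. Most recently, Han and Zhu \cite{HZ} characterized $S_2(\rho)$ by a bound on Neumann fluxes, obtained further weighted $L^2$ inequalities, and showed that $S_2(\rho)$ can be infinite for nonconvex supports or rough densities.

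All these Lipschitz estimates compare $L^2$ with $W_2$. To our knowledge, \eqref{e:Sp} was not known for any $p>2$ in dimension $d\ge2$. For maps, the best exponent we know of in terms of $W_p$ was the $1/3$ inherited from $W_2\le W_p$. We take from \cite{LM} the reduction to a Neumann problem, the Bochner identity, and the use of measure-preserving flows for lower bounds. The weight in Lemma \ref{l:L2}(c) is modeled on \cite{WW}.

The second body of work is in harmonic analysis. Ouyang, Spector and Stockdale \cite{OSS} replaced the Calder\'on--Zygmund decomposition by an obstacle problem in order to get dimension-free weak-type bounds. Ba\~nuelos, Hormozi and Volberg \cite{BHV} turned this into a general principle, going back to Br\'ezis and Strauss \cite{BS}. They also point out its role in the recent proof of Iwaniec's conjecture \cite{Aga}, where the constant $p-1$ appears as well. Proposition \ref{p:extrap} belongs to this circle of ideas, and we claim no novelty for its mechanism. We prove it in full because we need variable coefficients, weights and Neumann conditions. Lemma \ref{l:abp} adapts the Alexandrov--Bakelman--Pucci (ABP) argument from Cabr\'e's proof of the isoperimetric inequality \cite{Cab}. Our lower bounds use the degeneration of Brenier maps to Knothe maps \cite{CGS}, stopping times of the kind used in \cite{Dav}, and a theorem of Geiss, Montgomery-Smith and Saksman \cite{GMS}.

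\subsection{Outline}
Section \ref{s:strategy} describes the ideas informally. Section \ref{s:reduction} reduces the upper bounds to estimates on a linear operator. Theorems \ref{t:main} and \ref{t:logconcave} are proved in Section \ref{s:main}, Theorem \ref{t:davis} in Section \ref{s:davis}, Theorem \ref{t:negative} in Section \ref{s:negative}, and the corollaries in Section \ref{s:cor}. Appendix \ref{a:reg} removes the smoothness assumptions.

\subsection{Notation}
The letter $q$ always denotes the conjugate exponent $p/(p-1)$. We write $\cP_2(\R^d)$ for the probability measures with a finite second moment. The distance $W_p(\mu,\nu)\in[0,\infty]$ is the minimum of the $L^p(\pi)$ norm of $|y_1-y_0|$ over couplings $\pi$ of $\mu$ and $\nu$. The mean-zero subspace of $L^2(\rho)$ is $L^2_0(\rho)$, and $\dv_\rho g=\dv g-\langle\nabla V,g\rangle$. The convex conjugate of $\phi$ is $\phi^*$, and $n_K$ is the outer unit normal of $K$.

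\section{Proof strategy}\label{s:strategy}

This section is only motivation; the proofs do not rely on it.

\subsection{A Riesz transform}
Suppose that the target $\mu$ moves with velocity $w$, and let $f$ have mean zero. Linearizing the Monge--Amp\`ere equation gives
\[
\int f\,\partial_t\phi\dd\rho=\int\langle\cR_\mu f,w\circ\nabla\phi\rangle\dd\rho,
\]
where $\cR_\mu f=(\nabla^2\phi)^{-1}\nabla u$ and $u$ solves $-\dv_\rho((\nabla^2\phi)^{-1}\nabla u)=f$. So \eqref{e:Sp} asks for a bound on $\cR_\mu$ in $L^q$, $1<q\le2$, that is uniform in $\mu$. Since $\mu$ is arbitrary, we have no control on the ellipticity of this equation.

Two features survive: the equation has a maximum principle, and $\cR_\mu f$ depends locally on $u$. An obstacle problem uses only these. It truncates $f$ at a given height while changing $f$ and $\cR_\mu f$ only on a small set. Repeating this at decreasing heights imitates a stopped martingale, and turns the $L^2$ bound of \cite{LM} into an $L^q$ bound.

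\subsection{The martingale model}
Let $\rho=\gamma_d$ and $\phi=\frac12\sum_k\eps^kx_k^2$. If $f=\sum_kg_k(x_1,\dots,x_{k-1})x_k$, then $\cR_\mu f$ formally tends to $(g_1,\dots,g_d)$ as $\eps\to0$. In this limit $|\cR_\mu f|^2$ is the quadratic variation of a martingale with terminal value $f$, and the exponential martingale gives
\[
\int e^{-f-|\cR_\mu f|^2/2}\dd\rho=1.
\]
We will show that the inequality ``$\ge1$'' remains true for every regular target and every regular $1$-uniformly log-concave source. This is enough to recover Davis' inequality for functions of one sign, which is the dual form of \eqref{e:davis}.

\section{Reduction to flux estimates}\label{s:reduction}

A source is called \emph{regular} if $\dd\rho=e^{-V}\mathbf 1_K\dd x$, where $K$ is a uniformly convex body with smooth boundary and $V\in C^\infty(K)$. A target is \emph{regular} if it has a smooth positive density on a closed ball $Y$ and vanishes outside. For a regular source we use two known facts.
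\begin{enumerate}
\item[(R1)] If $\mu$ is regular, then $\phi_\mu\in C^\infty(K)$, $\nabla^2\phi_\mu\succ0$ on $K$, and $\nabla\phi_\mu:K\to Y$ is a diffeomorphism with inverse $\nabla\phi_\mu^*$ \cite{Caf,Urb}.
\item[(R2)] If $\mu_t(y)$ is a family of probability densities which is smooth and positive on $[0,1]\times Y$, then $t\mapsto\phi_{\mu_t}$ is a $C^1$ curve in $C^2(K)$ \cite{GS}.
\end{enumerate}

\subsection{The flux operator $\cR_\mu$}
Let $\rho$ and $\mu$ be regular, and write $\phi=\phi_\mu$. For $f\in L_0^2(\rho)$, the Lax--Milgram theorem gives $u\in H^1(K)$, unique up to a constant, such that
\begin{equation}\label{e:neumann}
\forall\xi\in H^1(K),\qquad\int\langle(\nabla^2\phi)^{-1}\nabla u,\nabla\xi\rangle\dd\rho=\int f\xi\dd\rho.
\end{equation}
We set $\cR_\mu f=(\nabla^2\phi)^{-1}\nabla u$. This operator is continuous for the $L^2$ norms. If $f\in C^\infty(K)$, then $u\in C^\infty(K)$ by elliptic regularity, and $g=\cR_\mu f$ satisfies
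\begin{equation}\label{e:g}
-\dv_\rho g=f,\qquad\langle g,n_K\rangle=0\ \text{ on }\partial K,\qquad g=\nabla v\circ\nabla\phi,\quad\text{where }v=u\circ\nabla\phi^*.
\end{equation}
The matrix $\nabla g=(\nabla^2v\circ\nabla\phi)\nabla^2\phi$ is the product of a symmetric matrix and a positive definite one. Its eigenvalues are therefore real, and
\begin{equation}\label{e:trace}
\Tr((\nabla g)^2)\ge\tfrac1d(\dv g)^2.
\end{equation}

\subsection{A criterion for stability}
The next statement is an $L^p$ version of the reduction in \cite[Section 3]{LM}.

\begin{proposition}\label{p:reduction}
Let $\rho$ be regular, $f\in C^\infty(K)\cap L^2_0(\rho)$ and $1<p<\infty$. For all compactly supported $\nu_0,\nu_1$,
\[
\int f\,(\phi_{\nu_1}-\phi_{\nu_0})\dd\rho\le W_p(\nu_0,\nu_1)\sup_{\mu\ \mathrm{regular}}\|\cR_\mu f\|_{L^q(\rho)}.
\]
\end{proposition}

\begin{proof}
Let $\pi$ be optimal for $W_p(\nu_0,\nu_1)$, and put $y_t=(1-t)y_0+ty_1$. Let $Y$ be a ball containing both supports in its interior. For small $\delta>0$ and a mollifier $\chi_\delta$ supported in $B(0,\delta)$, define on $Y$
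\[
\mu_t=(1-\delta)\int\chi_\delta(\cdot-y_t)\dd\pi+\frac\delta{|Y|},\qquad w_t=\frac{1-\delta}{\mu_t}\int(y_1-y_0)\chi_\delta(\cdot-y_t)\dd\pi.
\]
Then $\partial_t\mu_t+\dv(\mu_tw_t)=0$, and $w_t$ vanishes near $\partial Y$. Jensen's inequality gives $\|w_t\|_{L^p(\mu_t)}\le W_p(\nu_0,\nu_1)$.

Write $\phi_t=\phi_{\mu_t}$. Fix $t$, and let $g=\cR_{\mu_t}f$ and $v$ be as in \eqref{e:g}. By (R2), we may differentiate the identity $\int v(\nabla\phi_s)\dd\rho=\int v\dd\mu_s$ at $s=t$. Together with \eqref{e:neumann}, this gives
\[
\int f\,\partial_t\phi_t\dd\rho=\int\langle g,\nabla\partial_t\phi_t\rangle\dd\rho=\int\langle\nabla v,w_t\rangle\dd\mu_t\le\|g\|_{L^q(\rho)}W_p(\nu_0,\nu_1).
\]
Integrate in $t$ and let $\delta\to0$. The potentials $\phi_0,\phi_1$ are Lipschitz uniformly in $\delta$. By the Arzel\`a--Ascoli theorem and uniqueness in Brenier's theorem, they converge uniformly to $\phi_{\nu_0},\phi_{\nu_1}$.
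\end{proof}

\section{Proof of Theorem \ref{t:main} and Theorem \ref{t:logconcave}}\label{s:main}

\subsection{From $L^2$ to $L^q$}
Let $m$ be a measure with a smooth positive density on $K$. Let $\cE(u,\xi)=\int_K\langle A\nabla u,\nabla\xi\rangle\dd x$, where $A$ is smooth, symmetric and positive definite on $K$. For $F\in L_0^2(m)$, let $u_F\in H^1(K)$ solve $\cE(u_F,\xi)=\int F\xi\dd m$ for all $\xi\in H^1(K)$. Finally, put $TF=Q\nabla u_F$, where $Q$ is a bounded matrix field. In this subsection, norms refer to $m$, and pointwise statements hold almost everywhere.

\begin{proposition}\label{p:extrap}
Assume that $\|TF\|_2\le\|F\|_2$ for all $F\in L_0^2(m)$. Then, for $2\le p<\infty$ and all bounded $F\in L_0^2(m)$,
\[
\|TF\|_q\le(p-1)\|F\|_q.
\]
\end{proposition}

We need the following form of the Br\'ezis--Strauss decomposition.

\begin{lemma}\label{l:obstacle}
For $F\in L_0^2(m)$ and $\lambda>0$, there exist $F'\in L_0^2(m)$ and a measurable set $\Omega\subset K$ such that
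\[
|F'|\le\lambda,\qquad|F'|=\lambda\ \text{ on }\Omega,\qquad F'=F\ \text{ and }\ TF'=TF\ \text{ off }\Omega,\qquad\|F'\|_1\le\|F\|_1.
\]
\end{lemma}

\begin{proof}
Consider the continuous convex functional
\[
v\mapsto\tfrac12\cE(v,v)+\lambda\|v\|_1-\int Fv\dd m
\]
on $H^1(K)$. Since $F$ has mean zero, $|\int Fv\dd m|\le C\cE(v,v)^{1/2}$. So the functional is coercive and has a minimizer $v$. By the subdifferential sum rule, there is a function $F'$ with $|F'|\le\lambda$, equal to $\lambda\sign v$ on $\Omega:=\{v\ne0\}$, such that
\begin{equation}\label{e:EL}
\forall\xi\in H^1(K),\qquad\cE(v,\xi)=\int(F-F')\xi\dd m.
\end{equation}
Taking $\xi=1$ shows that $F'\in L_0^2(m)$, and then $TF-TF'=Q\nabla v$.

By interior regularity $v\in H^2_{\rm loc}$, so $\nabla v$ and $\nabla^2v$ vanish almost everywhere on $\{v=0\}$. Hence $TF=TF'$ and $F=F'$ off $\Omega$.

Finally, take $\xi=\max\{-1,\min\{1,v/\delta\}\}$ in \eqref{e:EL}. The left side is nonnegative. Letting $\delta\to0$ gives $\lambda m(\Omega)\le\int_\Omega|F|\dd m$, which is the last assertion.
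\end{proof}

\begin{proof}[Proof of Proposition \ref{p:extrap}]
We may assume $p>2$ and $F\ne0$.

\emph{Step 1: a maximal function.} Fix $\theta\in(0,1)$ and let $\lambda_k=\theta^k\|F\|_\infty$. Start from $F_0=F$ and $\Omega_0=\emptyset$. For $k\ge1$, let $(F_k,\Omega_k)$ be given by Lemma \ref{l:obstacle} applied to $F_{k-1}$ at height $\lambda_k$.

On $\Omega_{k-1}$ we have $|F_{k-1}|=\lambda_{k-1}>|F_k|$, so $\Omega_{k-1}\subset\Omega_k$. By induction, $F_k=F$ and $TF_k=TF$ off $\Omega_k$, and $\|F_k\|_1\le\|F\|_1$.

Define $M=\lambda_k$ on $\Omega_{k+1}\setminus\Omega_k$, and $M=0$ off $\bigcup_k\Omega_k$. Then $|F|\le M$. Moreover, $\{M>\lambda\}$ equals $\Omega_k$ for $\lambda_k\le\lambda<\lambda_{k-1}$, and is empty for $\lambda\ge\lambda_0$. The bounds $\|F_k\|_1\le\|F\|_1$ and $\|TF_k\|_2\le\|F_k\|_2$ thus imply, for every $\lambda>0$,
\begin{align}
\theta\lambda\,m(M>\lambda)&\le\int_{\{M>\lambda\}}|F|\dd m,\label{e:weak1}\\
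\int_{\{M\le\lambda\}}|TF|^2\dd m&\le\int_{\{M\le\lambda\}}F^2\dd m+\lambda^2m(M>\lambda).\label{e:weak2}
\end{align}
Letting $\lambda\to0$ in \eqref{e:weak2} shows that $TF=0$ on $\{M=0\}$.

\emph{Step 2: integration over heights.} Let $\E$ denote expectation for the probability measure proportional to $M^q\dd m$. Put $s=p|F|/M\in[0,p]$ and $z=p|TF|/M$. Integrate \eqref{e:weak1} against $\lambda^{q-2}\dd\lambda$, and \eqref{e:weak2} against $(2-q)\lambda^{q-3}\dd\lambda$. Since $q/(q-1)=p$ and $(2-q)/q=(p-2)/p$, we get
\begin{equation}\label{e:moments}
\E s\ge\theta,\qquad\E z^2\le\E s^2+p(p-2)=(p-1)^2+\E s^2-1.
\end{equation}

\emph{Step 3: an elementary inequality.} For $0\le s\le p$, Taylor's formula and Jensen's inequality give
\begin{align*}
s^q-1-q(s-1)&=\frac{q(s-1)^2}{2(p-1)}\int_0^12(1-t)\big(1+t(s-1)\big)^{q-2}\dd t\\
&\ge\frac{q(s-1)^2}{2(p-1)}\Big(1+\frac{p-1}3\Big)^{q-2}\ge\frac{q(s-1)^2}{2(p-1)^2}.
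\end{align*}
The last step uses Bernoulli's inequality: as $2-q=\frac{p-2}{p-1}\in(0,1)$, we have $(1+\frac{p-1}3)^{2-q}\le1+\frac{p-2}3\le p-1$.

Let $\sigma=\E s^q\ge\theta^q$. Writing $s^2-1=(s-1)^2+2(s-1)$, we obtain
\begin{align*}
\E s^2-1&\le(p-1)^2\,\tfrac2q(\sigma-1)+2p(p-2)(1-\E s)\\
&\le(p-1)^2(\sigma^{2/q}-1)+2p^2(1-\theta).
\end{align*}
Together with \eqref{e:moments}, this yields
\[
\frac{\|TF\|_q^2}{\|F\|_q^2}=\frac{(\E z^q)^{2/q}}{\sigma^{2/q}}\le\frac{\E z^2}{\sigma^{2/q}}\le(p-1)^2+\frac{2p^2(1-\theta)}{\theta^2}.
\]
It remains to let $\theta\to1$.
\end{proof}

\subsection{The $L^2$ estimates}
Cases (a) and (b) of the next lemma are due to Letrouit and Manole \cite[Theorems 4.1 and 5.1]{LM}. For $p=2$, case (c) is a variant of the weighted divergence estimate of \cite{WW}.

\begin{lemma}\label{l:L2}
Let $\rho$ and $\mu$ be regular, with $V$ convex, and let $p\ge2$. The inequality
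\begin{equation}\label{e:L2}
\forall f\in L^2_0(\rho),\qquad\int\Lambda^{p-2}|\cR_\mu f|^2\dd\rho\le C^2\int\Lambda^pf^2\dd\rho
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\nabla^2V\succeq\kappa I_d$, $\Lambda=1$ and $C=\kappa^{-1/2}$;
\item[(b)] $K\subset B(x_0,R)$, $\Lambda=1$ and $C=2R$;
\item[(c)] $\Lambda-V$ is constant, $\Lambda\ge5p\sqrt d$ and $|x|\le\ell\Lambda$ on $K$, and $C=4\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By density we may take $f$ smooth. Let $g=\cR_\mu f$. For smooth $a\ge0$, the weighted Bochner--Reilly formula \cite[Lemma 5.2]{LM} gives
\begin{equation}\label{e:bochner}
\int af^2\dd\rho\ge\int\Big(a\Tr((\nabla g)^2)+\langle(a\nabla^2V-\nabla^2a)g,g\rangle+2f\langle\nabla a,g\rangle\Big)\dd\rho.
\end{equation}
This is obtained by integrating the identity
\[
\dv_\rho\big((\nabla g)g+fg\big)=\Tr((\nabla g)^2)+\langle\nabla^2Vg,g\rangle-f^2
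\]
against $a\dd\rho$. The omitted boundary term is $\int_{\partial K}a\,\mathrm{II}(g,g)e^{-V}$, which is nonnegative because $K$ is convex.

By \eqref{e:trace}, the choice $a=1$ proves (a). The choice $a=\frac12(R^2-|x-x_0|^2)$ gives $\|g-f\,(x-x_0)\|_{L^2(\rho)}\le R\|f\|_{L^2(\rho)}$, which proves (b).

For (c), take $a=\Psi(\Lambda,x)$ with $\Psi(\Lambda,x)=\ell^2\Lambda^p-\frac12\Lambda^{p-2}|x|^2$. Set
\[
\omega=\ell^2\Lambda^p,\qquad\tau=\frac p\Lambda\le\frac1{5\sqrt d},\qquad r=\langle\nabla V,g\rangle,\qquad G=\frac{|g|}{\ell\Lambda}.
\]
The bound $|x|\le\ell\Lambda$ gives $\omega/2\le a\le\omega$, $0\le\Psi_\Lambda\le\tau\omega\le a$ and $\Psi_{\Lambda\Lambda}\le\tau^2\omega$. Moreover,
\begin{align*}
\langle\nabla a,g\rangle&=\Psi_\Lambda r-\Lambda^{p-2}\langle x,g\rangle,\\
\langle\nabla^2a\,g,g\rangle&=\Psi_\Lambda\langle\nabla^2Vg,g\rangle+\Psi_{\Lambda\Lambda}r^2-2(p-2)\Lambda^{p-3}r\langle x,g\rangle-\Lambda^{p-2}|g|^2.
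\end{align*}
Since $\dv g=r-f$, inequality \eqref{e:trace} gives $\Tr((\nabla g)^2)\ge\frac{r^2}{2d}-f^2$. After division by $\omega$, the integrand on the right of \eqref{e:bochner} is therefore at least
\[
\frac{r^2}{4d}-\frac{f^2}2+G^2-\tau^2r^2-2\tau|r|G-2\tau|fr|-2|f|G\ \ge\ \frac{G^2}2+\Big(\frac1{4d}-6\tau^2\Big)r^2-\frac{11}2f^2.
\]
Here we used $2\tau|r|G\le\frac14G^2+4\tau^2r^2$, $2\tau|fr|\le f^2+\tau^2r^2$ and $2|f|G\le\frac14G^2+4f^2$. The coefficient of $r^2$ is nonnegative. Thus $\int\omega G^2\dd\rho\le13\int\omega f^2\dd\rho$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:logconcave}]
Let $\rho$, $\mu$, $\Lambda$ and $C$ be as in Lemma \ref{l:L2}. We apply Proposition \ref{p:extrap} with
\[
A=e^{-V}(\nabla^2\phi_\mu)^{-1},\qquad m=\Lambda^{-p}\rho,\qquad Q=C^{-1}\Lambda^{p-1}(\nabla^2\phi_\mu)^{-1}.
\]
For $F=\Lambda^pf$ we have $TF=C^{-1}\Lambda^{p-1}\cR_\mu f$, so the hypothesis of the proposition is exactly \eqref{e:L2}. Since $(p-1)q=p$ and $pq-p=q$, its conclusion reads
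\[
\|\cR_\mu f\|_{L^q(\rho)}\le C(p-1)\|\Lambda f\|_{L^q(\rho)}.
\]
Insert this in Proposition \ref{p:reduction}, and take the supremum over smooth mean-zero $f$ with $\|\Lambda f\|_{L^q(\rho)}\le1$. By duality,
\begin{equation}\label{e:regularcase}
\inf_{c\in\R}\Big\|\frac{\phi_{\nu_1}-\phi_{\nu_0}-c}\Lambda\Big\|_{L^p(\rho)}\le C(p-1)W_p(\nu_0,\nu_1)
\end{equation}
for all compactly supported $\nu_0,\nu_1$. Appendix \ref{a:reg} extends this to the sources and targets of the two theorems.
\end{proof}

\begin{remark}
Convexity of $V$ was used only for the $L^2$ estimate. Han and Zhu \cite[Section 1.3]{HZ} show that $\|\cR_\mu\|_{L^2\to L^2}\le S_2(\rho)$ whenever the density of $\rho$ is bounded above and below on a bounded convex domain. The same proof therefore gives $S_p(\rho)\le(p-1)S_2(\rho)$ for every regular source, log-concave or not.
\end{remark}

\section{Proof of Theorem \ref{t:davis}}\label{s:davis}

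\subsection{An exponential inequality}

\begin{lemma}\label{l:abp}
Let $\rho$ and $\mu$ be regular, with $\nabla^2V\succeq\kappa I_d$. For every $f\in C^\infty(K)\cap L_0^2(\rho)$,
\[
\int\exp\Big(-f-\frac\kappa2|\cR_\mu f|^2\Big)\dd\rho\ge1.
\]
\end{lemma}

\begin{proof}
Let $g$ and $v$ be as in \eqref{e:g}. Given $z$ in the interior of $K$, let $y$ minimize $\phi^*+v-\langle z,\cdot\rangle$ over $Y$, and put $x=\nabla\phi^*(y)$. The gradient of this function at $y$ is $x+g(x)-z$.

Suppose that $y\in\partial Y$. Then $x\in\partial K$, and $x+g(x)-z=-\lambda n_Y(y)$ for some $\lambda\ge0$. By (R1), $n_K(x)$ is a positive multiple of $\nabla^2\phi(x)n_Y(y)$, so $\langle n_K(x),n_Y(y)\rangle>0$. As $g$ is tangent to $\partial K$, we get $\langle x-z,n_K(x)\rangle\le0$. This is impossible for an interior point $z$.

Hence $y$ is interior, $z=x+g(x)$, and $\nabla^2(\phi^*+v)(y)\succeq0$. It follows that
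\[
I_d+\nabla g(x)=\nabla^2(\phi^*+v)(y)\,\nabla^2\phi(x)
\]
has nonnegative eigenvalues. Let $\Gamma$ be the set of all $x\in K$ for which $x+g(x)\in K$ and $I_d+\nabla g(x)$ has nonnegative eigenvalues. We have shown that $(\mathrm{id}+g)(\Gamma)$ contains the interior of $K$. On $\Gamma$,
\[
0\le\det(I_d+\nabla g)\le e^{\dv g},\qquad V(x+g)\ge V(x)+\langle\nabla V(x),g\rangle+\tfrac\kappa2|g|^2.
\]
The area formula now gives
\[
1\le\int_\Gamma e^{-V(x+g(x))}\det(I_d+\nabla g(x))\dd x\le\int e^{\dv_\rho g-\kappa|g|^2/2}\dd\rho.\qedhere
\]
\end{proof}

\subsection{The upper bound}
Here $1<q<2$. For $x,y\ge0$, define
\[
U(x,y)=\int_0^\infty\big(e^{-tx-t^2y^2/2}-1+tx\big)\frac{\dd t}{t^{1+q}}.
\]
This function is continuous and homogeneous of degree $q$, and $h=U(\cdot,1)$. We have $h(0)<0$ and
\begin{equation}\label{e:hprime}
h'(s)=\int_0^\infty\big(1-e^{-ts-t^2/2}\big)\frac{\dd t}{t^q}=s^{q-1}\int_0^\infty\big(1-e^{-t-t^2/(2s^2)}\big)\frac{\dd t}{t^q}.
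\end{equation}
Thus $h'(s)/(qs^{q-1})$ decreases to a limit $c_0>0$. In other words, $h$ is a concave function of $s^q$ with slope at least $c_0$. In particular it has a unique zero $\alpha=1/D_p>0$. If $c_1>0$ is the slope at this zero, homogeneity gives
\begin{align}
U(x,y)&\le c_1(x^q-\alpha^qy^q)\qquad\text{for all }x,y\ge0,\label{e:Uupper}\\
U(x,y)&\ge c_0(x^q-\alpha^qy^q)\qquad\text{if }x\ge\alpha y.\label{e:Ulower}
\end{align}

Let $\rho$ and $\mu$ be as in Lemma \ref{l:abp}. Let $F\ge0$ be smooth with mean $\bar F$, and put $g=\cR_\mu(F-\bar F)$. The lemma, applied to $t(F-\bar F)$, gives
\[
\int e^{-tF-\kappa t^2|g|^2/2}\dd\rho\ge e^{-t\bar F}\ge1-t\bar F.
\]
Integrating against $t^{-1-q}\dd t$, we find $\int U(F,\sqrt\kappa|g|)\dd\rho\ge0$. By \eqref{e:Uupper},
\[
\|\cR_\mu(F-\bar F)\|_{L^q(\rho)}\le D_p\kappa^{-1/2}\|F\|_{L^q(\rho)}.
\]
Since potentials have mean zero, Proposition \ref{p:reduction} yields
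\[
\int F\,(\phi_{\nu_1}-\phi_{\nu_0})\dd\rho\le D_p\kappa^{-1/2}\|F\|_{L^q(\rho)}W_p(\nu_0,\nu_1).
\]
Taking the supremum over $F\ge0$ proves \eqref{e:davis} for regular sources and compactly supported targets. Appendix \ref{a:reg} gives the general case. Exchanging the targets bounds the negative part, so $S_p(\rho)\le2^{1/p}D_p/\sqrt\kappa$.

As $q\to1$, we have $h(0)\to\int_0^\infty(e^{-t^2/2}-1)t^{-2}\dd t=-\sqrt{\pi/2}$. By \eqref{e:hprime}, $h'=\frac1{q-1}+O(1)$ uniformly on $[0,1]$. Hence $\alpha\sim\sqrt{\pi/2}\,(q-1)$, that is, $D_p\sim\sqrt{2/\pi}\,p$.

\subsection{The lower bound}
Let $S_p^+(\gamma_d)$ be the best constant in $\|(\phi_\mu-\phi_\nu)_+\|_{L^p(\gamma_d)}\le S_p^+(\gamma_d)W_p(\mu,\nu)$. We first record the coupling argument of \cite[Section 6]{LM} in the form we need. Norms refer to $\gamma_d$.

\begin{lemma}\label{l:test}
Let $\phi$ be smooth and convex on an open convex set $O\subset\R^d$. Let $u\in C_c^\infty(O)$, and let $b\in C_c^\infty(O;\R^d)$ satisfy $\dv_{\gamma_d}b=0$. Put $w=\nabla u-(\nabla^2\phi)b$. Then, for $p\ge2$,
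\[
\inf_c\|u-c\|_p\le S_p(\gamma_d)\|w\|_p,\qquad\Big\|\Big(u-\int u\dd\gamma_d\Big)_+\Big\|_p\le S_p^+(\gamma_d)\|w\|_p.
\]
\end{lemma}

\begin{proof}
Replace $\phi$ by the supremum of its tangent affine functions over a compact neighborhood of the supports of $u$ and $b$. It is then convex and Lipschitz on $\R^d$, and unchanged near these supports. Let $\phi_\delta=\phi+\frac\delta2|x|^2$. For small $s>0$, the function $\phi_\delta+su$ is convex. The flow $\Phi_s$ of $b$ preserves $\gamma_d$. Hence the $W_p$ distance between the targets of $\phi_\delta+su$ and $\phi_\delta$ is at most
\[
\|\nabla\phi_\delta+s\nabla u-\nabla\phi_\delta\circ\Phi_s\|_p=s\|w-\delta b\|_p+o(s).
\]
Apply the two stability inequalities, divide by $s$, and let $s\to0$ and then $\delta\to0$.
\end{proof}

Put $S=\sup_dS_p(\gamma_d)$ and $S^+=\sup_dS_p^+(\gamma_d)$. Both are finite, and we must show that they are at least $D_p$.

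\emph{Step 1: the Knothe limit.} Let $\E_k$ be the conditional expectation given $x_1,\dots,x_k$ under $\gamma_d$, and let $\partial_k^*=x_k-\partial_k$. Given a polynomial vector field $w$, define polynomials $u_k(x_1,\dots,x_k)$ by
\[
\partial_ku_k=\E_kw_k,\qquad\E_{k-1}u_k=0.
\]
Then $u=\sum_ku_k$ has mean zero, and $\E_j(\partial_ju-w_j)=0$ for every $j$. So each term in the Hermite expansion of $\partial_ju-w_j$ has positive degree in some $x_k$ with $k>j$. We can therefore write
\[
\partial_ju-w_j=\sum_{k>j}\partial_k^*\sigma_{jk}
\]
with polynomials $\sigma_{jk}$. For $\chi\in C_c^\infty(\R^d)$, apply Lemma \ref{l:test} to $\pm\chi u$ and $\pm b$, where
\[
\phi=\frac12\sum_k\eps^kx_k^2,\qquad b=\sum_{j<k}\eps^{-j}\big(\partial_k^*(\chi\sigma_{jk})e_j-\partial_j^*(\chi\sigma_{jk})e_k\big).
\]
Here $\dv_{\gamma_d}b=-\sum_i\partial_i^*b_i=0$, because the $\partial_i^*$ commute. As $\eps\to0$, the field $(\nabla^2\phi)b$ tends to $\sum_{j<k}\partial_k^*(\chi\sigma_{jk})e_j$. Letting then $\chi\to1$ along standard cutoffs, we get
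\begin{equation}\label{e:knothe}
\inf_c\|u-c\|_p\le S\|w\|_p,\qquad\|u_\pm\|_p\le S^+\|w\|_p.
\end{equation}

\emph{Step 2: duality.} Let each $g_k$ be a bounded measurable function of $x_1,\dots,x_{k-1}$, and let $F=1+\sum_kg_kx_k$. Gaussian integration by parts gives
\[
\int Fu\dd\gamma_d=\sum_k\int g_k\,\partial_ku\dd\gamma_d=\int\langle g,w\rangle\dd\gamma_d.
\]
Polynomials are dense in $L^p(\gamma_d)$, so \eqref{e:knothe} implies
\[
\|g\|_q\le S\|F-1\|_q,\qquad\|g\|_q\le S^+\big(\|F_+\|_q+\|F_-\|_q\big).
\]
Now view the $x_k$ as the normalized increments, on a finite grid, of a Brownian motion $B$ with $B_0=1$. Bounded step processes depending only on earlier grid increments are dense among square-integrable predictable processes. Since $q\le2$, It\^o's isometry extends the two inequalities to the integrand $\mathbf 1_{\{t\le\tau\}}$. Thus, for every bounded stopping time $\tau$ with $B_\tau\ge0$,
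\begin{equation}\label{e:bdg}
\|\sqrt\tau\|_q\le\min\{S,S^+\}\,\big(\|B_\tau\|_q+1\big).
\end{equation}

\emph{Step 3: a square-root boundary.} Let $\tau=\inf\{t:B_t\le\alpha\sqrt t\}$ and $\tau_n=\min\{\tau,n\}$. Optional stopping and Fubini's theorem give $\E\,U(B_{\tau_n},\sqrt{\tau_n})=U(1,0)>0$. By \eqref{e:Ulower},
\begin{equation}\label{e:stopped}
\E B_{\tau_n}^q\le\alpha^q\,\E\tau_n^{q/2}+U(1,0)/c_0.
\end{equation}
Suppose that $\E\tau^{q/2}<\infty$. Then $\sup_nB_{\tau_n}\in L^q$, by \eqref{e:stopped} and Doob's inequality. In view of \eqref{e:Uupper} and \eqref{e:Ulower}, dominated convergence gives $U(1,0)=\E\,U(\alpha\sqrt\tau,\sqrt\tau)=0$, a contradiction.

Hence $\|\sqrt{\tau_n}\|_q\to\infty$, and $\|B_{\tau_n}\|_q\le(\alpha+o(1))\|\sqrt{\tau_n}\|_q$. By \eqref{e:bdg}, $\min\{S,S^+\}\ge1/\alpha=D_p$. This completes the proof of Theorem \ref{t:davis}. \qed

\section{Proof of Theorem \ref{t:negative}}\label{s:negative}

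The upper bound is Theorem \ref{t:main}. Potentials depending on three coordinates show that $S_p(\gamma_d)\ge S_p(\gamma_3)$. So we take $d=3$, and write $x=(t,z)\in\R\times\R^2$.

\subsection{The case $2\le p<\infty$}
Let $\square=\partial_1^2-\partial_2^2$ on $\R^2$. By \cite{GMS}, the second-order Riesz transform $\square\Delta^{-1}$ has norm $p-1$ on $L^p(\R^2)$. Since $\Delta C_c^\infty(\R^2)$ is dense in $L^p(\R^2)$, it suffices to prove that
\begin{equation}\label{e:riesz}
\forall H\in C_c^\infty(\R^2),\qquad\tfrac38\|\square H\|_{L^p(\R^2)}\le S_p(\gamma_3)\|\Delta H\|_{L^p(\R^2)}.
\end{equation}

\emph{Step 1: coordinates.} Let $J=\mathrm{diag}(1,-1)$ and $P(t)=2I_2+tJ$. On $O=\{|t|<2\}$, use the coordinates $(t,y)$, where $y=P(t)^{-1}z$. For smooth convex $k$, the function
\[
\phi(t,z)=\tfrac12\langle P(t)^{-1}z,z\rangle+k(t)=\sup_{y'}\big\{\langle z,y'\rangle-\tfrac12\langle P(t)y',y'\rangle\big\}+k(t)
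\]
is convex on $O$. Its Euclidean gradient is $(k'(t)-\frac12\langle Jy,y\rangle,\,y)$.

Let $u$ be a function, and let $b=b_0\partial_t+\langle\beta,\nabla_y\rangle$ be a vector field, both written in the coordinates $(t,y)$. By the chain rule, the Euclidean components of $w=\nabla u-(\nabla^2\phi)b$ are
\begin{equation}\label{e:w}
w=\big(\partial_tu-k''b_0-\langle Jy,e\rangle,\ e\big),\qquad e=P^{-1}\nabla_yu-\beta.
\end{equation}
We first work with the measure $m=e^{-t^2/2}\dd t\dd z=n(t)\dd t\dd y$, where $n(t)=(4-t^2)e^{-t^2/2}$. The field $b$ preserves $m$ if and only if
\begin{equation}\label{e:divfree}
\partial_t(nb_0)+n\dv_y\beta=0.
\end{equation}

\emph{Step 2: test functions.} Fix $0<L<2$, and let $\eta>0$ be small. Choose an even smooth cutoff $\chi(t)$, nonincreasing in $|t|$, equal to $1$ for $|t|\le L$ and to $0$ for $|t|\ge L+\eta$, with $|\chi'|\le2/\eta$. Set
\[
\theta=\frac{\int t^2\chi e^{-t^2/2}\dd t}{2\int\chi e^{-t^2/2}\dd t},\qquad\Xi=(\theta J+tI_2)\nabla H(y),\qquad Z=\dv_y\Xi=\theta\,\square H+t\Delta H,
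\]
and let $u=\chi Z$. Put $\beta^{(1)}=P^{-1}\nabla_yu$. Then $n\dv_y\beta^{(1)}=\chi e^{-t^2/2}(2\Delta-t\square)Z$. By parity, the integral of this expression in $t$ is
\[
\Delta\square H\int(2\theta-t^2)\chi e^{-t^2/2}\dd t=0.
\]
Therefore $b_0^{(1)}=-n^{-1}\int_{-2}^tn\dv_y\beta^{(1)}$ has compact support in $O$, and is $O(\eta)$ for $|t|\ge L$. The pair $(b_0^{(1)},\beta^{(1)})$ satisfies \eqref{e:divfree}.

A second field will cancel the large term $\chi'Z$ in $\partial_tu$. Fix $\zeta\in C_c^\infty((-2,2))$, independent of $\eta$ and equal to $-\sign t$ near $\pm L$. The pair
\[
(b_0^{(2)},\beta^{(2)})=\big(\zeta Z,\ -n^{-1}\partial_t(n\zeta\Xi)\big)
\]
also satisfies \eqref{e:divfree}. With $N=\eta^{-1/(2p)}$, take $b=b^{(1)}+N^{-1}b^{(2)}$ and $k''=N\zeta\chi'\ge0$. In \eqref{e:w} we get
\[
e=-N^{-1}\beta^{(2)},\qquad\partial_tu-k''b_0=\chi\Delta H-N\zeta\chi'b_0^{(1)}.
\]
The last term is $O(N)$, and is supported in a set of measure $O(\eta)$. So, as $\eta\to0$, we have in $L^p(m)$
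\[
w\to\mathbf 1_{\{|t|\le L\}}(\Delta H,0),\qquad u\to\mathbf 1_{\{|t|\le L\}}(\theta_L\square H+t\Delta H),\qquad\theta_L=\frac{\int_0^Lt^2e^{-t^2/2}\dd t}{2\int_0^Le^{-t^2/2}\dd t}.
\]
All supports stay in a fixed compact set.

\emph{Step 3: return to the Gaussian measure.} Let $r=e^{|z|^2/2}$. Then $\dv_{\gamma_3}(rb)=0$, and
\[
\nabla(ru)-(\nabla^2\phi)(rb)=r\,\big(w+(0,uz)\big).
\]
Apply Lemma \ref{l:test} to $ru$ and $rb$, and let $\eta\to0$. In the resulting inequality, replace $H$ by $\eps^2H(\cdot/\eps)$, divide by $\eps^{2/p}$, and let $\eps\to0$.

On the supports, $z\to0$ and $r\to1$ uniformly. The infimum over constants has no effect in the limit. Indeed, a function $f$ that vanishes off a set of probability $\sigma<1$ satisfies $\|f\|_p\le(1+(\frac\sigma{1-\sigma})^{1/p})\|f-c\|_p$ for every $c$. We obtain
\[
\int_{-L}^L\|\theta_L\square H+t\Delta H\|_{L^p(\R^2)}^p\,n(t)\dd t\le S_p(\gamma_3)^p\,\|\Delta H\|_{L^p(\R^2)}^p\int_{-L}^Ln(t)\dd t.
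\]
Since $n$ is even, Jensen's inequality gives $\theta_L\|\square H\|_p\le S_p(\gamma_3)\|\Delta H\|_p$. As $L\to2$,
\[
\theta_L\to\frac12-\frac{e^{-2}}{\int_0^2e^{-t^2/2}\dd t}=0.386\ldots>\frac38.
\]
This proves \eqref{e:riesz}.

\subsection{The case $p=\infty$}
Suppose that $S=S_\infty(\gamma_3)<\infty$. Let $(X,X+Z)$ be a coupling of $\mu$ and $\nu$. For $\lambda>0$, let $\sigma$ be the law of $X+Z\mathbf 1_{\{|Z|\le\lambda\}}$. Then $\|\phi_\mu-\phi_\sigma\|_\infty\le2S\lambda$. By the case $p=2$ of Theorem \ref{t:main}, $\|\phi_\sigma-\phi_\nu\|_2^2\le\E[|Z|^2\mathbf 1_{\{|Z|>\lambda\}}]$. Hence
\[
\gamma_3\big(|\phi_\mu-\phi_\nu|>(2S+1)\lambda\big)\le\lambda^{-2}\,\E\big[|Z|^2\mathbf 1_{\{|Z|>\lambda\}}\big].
\]
Integrating against $p\lambda^{p-1}\dd\lambda$ gives $S_p(\gamma_3)\le(2S+1)(\frac p{p-2})^{1/p}$ for $p>2$. For large $p$, this contradicts the lower bound just proved.

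\subsection{The case $1\le p<2$}
Five atoms suffice. For $a\in(0,1]$, small $\eps>0$ and $s\in[0,\eps]$, let
\[
\phi(t,z)=\max\big\{\eps t+a\eps,\ \ |z_1|-\eps t-s,\ \ |z_2|+\eps t\big\}.
\]
Let $m_0,m_1,m_2$ be the Gaussian measures of the sets where the first, second and third expression is the largest. The target of $\phi$ gives mass $m_0$ to $(\eps,0,0)$, mass $m_1/2$ to each of $(-\eps,\pm1,0)$, and mass $m_2/2$ to each of $(\eps,0,\pm1)$. We choose $s$ so that $m_1=m_2$. Below, $c\in(0,1)$ and $C$ are absolute constants.

The first set is $\{|z_2|<a\eps,\ |z_1|<2\eps t+a\eps+s\}$, so $ca\eps^2\le m_0\le C\eps^2$. The second set is $\{|z_1|>2\eps t+s+\max(|z_2|,a\eps)\}$. It is obtained from $\{\xi>s\}$, where $\xi=|z_1|-|z_2|-2\eps t$, by removing a set of measure at most $a^2\eps^2$. The variable $\xi$ is symmetric, and its density lies between $c$ and $1$ on $[0,1]$. Since $m_1-m_2=2m_1-1+m_0$, we get
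\[
(ca-2a^2)\eps^2-2s\ \le\ m_1-m_2\ \le\ C\eps^2-2cs.
\]
Fix $a=c/4$. For small $\eps$, the continuous function $s\mapsto m_1-m_2$ is positive at $0$ and negative at $\eps$. It vanishes at some $s$, and necessarily $s\ge c^2\eps^2/16$.

For this $s$, put $\tilde\phi(t,z_1,z_2)=\phi(-t,z_2,z_1)$. The target of $\tilde\phi$ is that of $\phi$, except that the atom $(\eps,0,0)$ has moved to $(-\eps,0,0)$. The $W_p$ distance between the targets is thus at most $2\eps(C\eps^2)^{1/p}$.

On the other hand, $\phi-\tilde\phi=-s$ on $\{|t|\le1,\ |z_1|\ge|z_2|+1\}$, and $\phi-\tilde\phi=s$ on $\{|t|\le1,\ |z_2|\ge|z_1|+1\}$. So the distance in $L^1(\gamma_3)$ from $\phi-\tilde\phi$ to the constants is at least a fixed multiple of $\eps^2$. Since $1+2/p>2$, letting $\eps\to0$ shows that $S_p(\gamma_3)=\infty$. \qed

\section{Proof of Corollary \ref{c:infty} and Corollary \ref{c:maps}}\label{s:cor}

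\begin{proof}[Proof of Corollary \ref{c:infty}]
Let $u=\phi_\mu-\phi_\nu$. For (i), put $p=\sqrt\kappa\,r/(eW)$. There is nothing to prove if $p\le2$. Otherwise, Theorems \ref{t:main} and \ref{t:davis} give $D_p\le p-1$. By \eqref{e:davis} and Markov's inequality, $\rho(u\ge r)\le(pW/(\sqrt\kappa\,r))^p=e^{-p}$.

For (ii), Theorem \ref{t:logconcave}(i) gives $\|u\|_{L^p(\rho)}\le CpW$ for all $p\ge2$. Since $K$ is convex and $W\le2R$, we have $\rho(B(x,W))\ge cW^d$ for all $x\in K$, with $c=c(\rho,R)>0$. The function $u$ is $2R$-Lipschitz, so
\[
|u(x)|\le2RW+(cW^d)^{-1/p}CpW.
\]
Take $p=2+\log(2+1/W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:maps}]
By scaling the targets we may assume $R=1$. Let $u=\phi_\mu-\phi_\nu-c$, with $c\in\R$. We need an $L^p$ variant of the reverse Poincar\'e inequality of \cite{DM}.

Restrict $u$ to a bounded segment $I$ in the interior of the support of $\rho$, and put $E=\int_I|u'|^2$. We have $|u'|\le2$, and by convexity $u'$ has total variation at most $4$. Hence $E\le4|I|$, and integration by parts gives $E\le8\sup_I|u|$. It follows that $|u|\ge E/16$ on a subsegment of length $E/32$. Thus
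\[
\int_I|u'|^2\le32\Big(\int_I|u|^p\Big)^{\frac1{p+1}}.
\]
Let $\Lambda$ and $\ell$ be as in Theorem \ref{t:logconcave}(ii). The set $Q_s=\{\Lambda<s\}$ is convex and contained in $B(0,\ell s)$. Apply the last inequality on its chords parallel to the axes. Fubini's theorem and H\"older's inequality give
\[
\int_{Q_s}|\nabla u|^2\dd x\le Cs^{\frac{(d-1)p}{p+1}}\Big(\int_{Q_s}|u|^p\dd x\Big)^{\frac1{p+1}}\le Cs^{\frac{dp}{p+1}}\Big(\int_{Q_s}\Big|\frac u\Lambda\Big|^p\dd x\Big)^{\frac1{p+1}}.
\]
The density of $\rho$ is proportional to $\int_0^\infty\mathbf 1_{Q_s}e^{-s}\dd s$. Integrating against $e^{-s}\dd s$ and using H\"older's inequality again, we find
\[
\|\nabla u\|_{L^2(\rho)}^2\le C\|u/\Lambda\|_{L^p(\rho)}^{p/(p+1)}.
\]
Minimizing over $c$ and applying Theorem \ref{t:logconcave}(ii) proves the estimate.

For optimality we use three atoms, as is done for $p=2$ in \cite{OAI}. Let $\rho=\gamma_d$ and $\phi_\pm=\max\{|x_2|,\pm\eps x_1\}$. The two targets differ only in the position $\pm\eps e_1$ of an atom of mass $m=\frac1\pi\arctan\eps$. Their $W_p$ distance is thus $O(\eps^{1+1/p})$, whereas $\|\nabla\phi_+-\nabla\phi_-\|_{L^2(\rho)}^2\ge2m$. So no exponent above $\frac{1/2}{1+1/p}=\frac p{2p+2}$ is possible.
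\end{proof}

\appendix

\section{Regularization of the source and the targets}\label{a:reg}

We have proved \eqref{e:regularcase} and \eqref{e:davis} for regular sources and compactly supported targets. Now let $\dd\rho=e^{-V}\dd x$ be log-concave, and let $X$ be the interior of its support.

\subsection{The source}
Choose smooth uniformly convex bodies $K_n\subset X$ whose interiors increase to $X$. Let $V_n$ be the convolution of $V$ with an even mollifier, of radius so small that $V\le V_n\le V+1/n$ on $K_n$. The first of these inequalities is Jensen's. The probability measure $\rho_n\propto e^{-V_n}\mathbf 1_{K_n}$ is regular and log-concave. It inherits from $\rho$ the constant $\kappa$, or the radius $R$. In the weighted case, $\Lambda_n=V_n-\inf V+5p\sqrt d\ge\Lambda$ satisfies the hypotheses of Lemma \ref{l:L2}(c) with the same $\ell$, and $\Lambda_n\to\Lambda$ locally uniformly on $X$. The densities $\dd\rho_n/\dd\rho$ are uniformly bounded and tend to $1$ on $X$.

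Let $\mu,\nu$ be compactly supported. Then $u=\phi_\mu-\phi_\nu$ is Lipschitz on $X$. Up to constants, $\phi_\mu$ and $\phi_\nu$ are the Brenier potentials from $\rho_n$ to $(\nabla\phi_\mu)_\#\rho_n$ and $(\nabla\phi_\nu)_\#\rho_n$. These measures converge to $\mu$ and $\nu$ in total variation, within a fixed compact set, and hence in $W_p$. Moreover $\int u\dd\rho_n\to0$. The optimal constants $c_n$ in \eqref{e:regularcase} are bounded, as one sees by restricting the integral to $K_1$. Along a subsequence on which they converge, Fatou's lemma gives \eqref{e:regularcase} and \eqref{e:davis} for $\rho$.

\subsection{The targets}
Let $\mu,\nu\in\cP_2(\R^d)$ satisfy $W_p(\mu,\nu)<\infty$, and let $(Y_0,Y_1)$ be an optimal coupling. Let $\mu_n,\nu_n$ be the laws of $Y_0,Y_1$ after multiplication by $\mathbf 1_{\{|Y_0|+|Y_1|\le n\}}$. Then $W_p(\mu_n,\nu_n)\le W_p(\mu,\nu)$, and $\mu_n\to\mu$, $\nu_n\to\nu$ in $W_2$. The Brenier map is continuous from $(\cP_2(\R^d),W_2)$ to $L^2(\rho)$ \cite{Bre}, and log-concave measures satisfy a Poincar\'e inequality. Hence $\phi_{\mu_n}-\phi_{\nu_n}\to\phi_\mu-\phi_\nu$ in $L^2(\rho)$. The optimal constants are bounded as before, and Fatou's lemma along an almost everywhere convergent subsequence concludes.

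\end{document}
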